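\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newcommand\mc{\mathcal}
\newcommand\mb{\mathbb}
\newcommand\mf{\mathbf}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{frontmatter}
\title{The Classification of Two-root Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Riemannian manifold is two-root if each reduced Jacobi operator has exactly two eigenvalues. We classify these manifolds locally in every dimension other than four. They are the quaternionic and Cayley projective and hyperbolic spaces, and the quotients of Riemannian or Lorentzian space forms by Killing fields of contact type. The compact ones are locally symmetric, but there are complete non-Osserman examples in every even dimension $n\ge4$. In dimension four we find all the additional metrics near a generic point, and obtain a family of non-symmetric two-root metrics on $\mb C\mf P^2$.
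\end{abstract}
\end{frontmatter}

\section{Introduction}

The two-point homogeneous spaces are the Euclidean spaces and the symmetric spaces of rank one. Their Jacobi operators have two notable properties: the eigenvalues are the same for all unit vectors, and at most two distinct eigenvalues occur on the orthogonal complement of the vector.

The first property defines the globally Osserman manifolds. Osserman \cite{O} conjectured that it characterizes two-point homogeneous spaces locally. Chi \cite{Ch} proved this in dimension four and in dimensions not divisible by four. Nikolayevsky \cite{Ni1,Ni2,Ni3,Ni4} proved it except in dimension $16$ when some eigenvalue has multiplicity $7$ or $8$. For exactly two eigenvalues (see also \cite{Ch2,GSV}), the remaining case of multiplicities $7$ and $8$ was announced in \cite[Theorem 1.2]{Ni4}. We do not know of a published proof.

The second property was isolated by Andreji\'c \cite{An}. He called a manifold two-root if every reduced Jacobi operator has exactly two eigenvalues, which may depend on both the point and the direction. He proved that the dimension $n$ is even. For $n\equiv2\pmod4$ he found the curvature tensor and derived necessary differential conditions on it. He left open whether non-Osserman examples exist in these dimensions, and for $n$ divisible by four he described only the curvature tensors with a simple root and $n>4$.

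Our main result (Theorem \ref{main}) is a local classification for every $n\ne4$. A two-root manifold is locally a quaternionic or Cayley projective or hyperbolic space, or the quotient of an $(n+1)$-dimensional Riemannian or Lorentzian space form by a Killing field whose dual form is contact. Conversely, all these manifolds are two-root. In particular, Andreji\'c's question has an affirmative answer, even among complete manifolds (Theorem \ref{complete}). Compact two-root manifolds of dimension $n\neq4$ are locally symmetric (Theorem \ref{compact}). On the way we give a short proof of the Osserman conjecture for two eigenvalues which works for all multiplicities (Theorem \ref{oss}), so nothing here depends on the announcement in \cite{Ni4}.

Dimension four is exceptional. Besides the quotients and the self-dual Einstein Hermitian metrics of \cite{De,AG}, there are two further explicit families, and these exhaust the possibilities on a dense open set (Theorem \ref{four}). One of them contains smooth non-symmetric metrics on $\mb C\mf P^2$ (Theorem \ref{cp2}), so the restriction $n\ne4$ in the compact result is necessary. We do not classify the compact four-dimensional examples.

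Several tools come from earlier work. The extremal eigenvalue argument and the factorization of rank one Jacobi operators in Section \ref{alg} follow \cite{An}, and the former is a version of Raki\'c's duality principle \cite{Ra}. The differential equations in Section \ref{simple} were found in \cite{An} for $n\equiv2\pmod 4$; we integrate them by means of O'Neill's formulas \cite{ON}. Related reductions of conformally flat spaces appear in \cite{GJ,MP}. Section \ref{dimfour} uses a Riemannian form of the frame calculus of \cite{GHP}, and leads to metrics of the types studied in \cite{Ca,ACG}.

\section{Preliminaries}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge3$. We use $\mc R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(\mc R(X,Y)Z,W)$, and write $\ve_X=g(X,X)$. The Jacobi operator is $\mc J_XY=\mc R(Y,X)X$, and the reduced Jacobi operator $\widetilde{\mc J}_X$ is its restriction to $X^\perp$.

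An algebraic curvature tensor on a Euclidean space $\mc V$ is \emph{two-root} if $\widetilde{\mc J}_X$ has exactly two eigenvalues for every $X\ne0$. It is \emph{Osserman} if the spectrum of $\widetilde{\mc J}_X$ is the same for all unit $X$. A manifold is two-root, or pointwise Osserman, if its curvature tensor has that property at each point. We denote by $R^1$ the tensor of constant curvature one. A skew-adjoint $P$, with associated form $\omega=g(P\cdot,\cdot)$, defines the algebraic curvature tensor
\[
K^P(X,Y)Z=\tfrac13\big(g(PY,Z)PX-g(PX,Z)PY-2g(PX,Y)PZ\big).
\]
Its Jacobi operator is $Y\mapsto g(PX,Y)PX$. In the notation of \cite{An}, $K^P=-\frac13R^P$.

We shall use three known facts.
\begin{enumerate}
\item[(a)] The multiplicities of the two roots are constant, and $n$ is even \cite[Theorem 3]{An}. The proof applies to algebraic curvature tensors.
\item[(b)] A connected pointwise Osserman two-root manifold with $n\ge5$ is globally Osserman \cite[Theorem 2]{An}. A non-flat locally symmetric Osserman manifold has rank one \cite{GSV}.
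\item[(c)] A tensor with the symmetries of $\nabla R$, including both Bianchi identities, is determined by its values $(\nabla_XR)(Y,X,X,Y)$; see \cite[Chapter 2]{Be}.
\end{enumerate}
The second Bianchi identity will mostly be needed in the form
\begin{equation}\label{bianchi}
(\nabla_VR)(X,Y,Y,X)=(\nabla_XR)(V,Y,Y,X)+(\nabla_YR)(V,X,X,Y).
\end{equation}

\section{Two-root curvature tensors}\label{alg}

Let $R$ be two-root, and let $\widetilde{\mc J}_X$ have the eigenvalues $\lambda_1(X)<\lambda_2(X)$ with multiplicities $p$ and $q$. Since $p+q=n-1$ is odd, $p\ne q$. Put $d=\lambda_2-\lambda_1$ and $c=\tr\mc J_X/(n-1)$. Then
\[
\tr(\widetilde{\mc J}_X-c\id)^2=\frac{pq}{p+q}\,d^2,\qquad
\tr(\widetilde{\mc J}_X-c\id)^3=\frac{pq(p-q)}{(p+q)^2}\,d^3,
\]
and the left hand sides are polynomials in $X$. So $d$ is a rational function with a polynomial square, and hence a polynomial. It follows that $\lambda_1$ and $\lambda_2$ are quadratic forms. They satisfy the polynomial identity
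\[
\ve_X(\mc J_X-\lambda_1\id)(\mc J_X-\lambda_2\id)=\lambda_1\lambda_2\,X\otimes X.
\]
As $\ve_X$ is irreducible, one of the two eigenvalues equals $\mu\ve_X$ for some $\mu\in\mb R$. The other is $\mu\ve_X+\sigma\beta(X)$, where $\sigma=\pm1$ and $\beta(X)=g(SX,X)$ is positive definite. Therefore
\begin{equation}\label{normal}
R=\mu R^1+\sigma K,\qquad K_X^2=\beta(X)K_X,
\end{equation}
where $K_X$ is the Jacobi operator of $K$. For $X\neq0$ let $\mc N(X)$ be the image of $K_X$, let $r$ be its dimension, and put $\mc M(X)=X^\perp\cap\Ker K_X$.

The operators $K_X$ are positive semidefinite and $g(K_XY,Y)=g(K_YX,X)$. Hence, for nonzero $X$ and $Y$,
\begin{equation}\label{dual0}
Y\in\mc M(X)\iff X\in\mc M(Y).
\end{equation}
If $Y\in\mc N(X)$, then $\beta(X)\ve_Y=g(K_YX,X)\le\beta(Y)\ve_X$, with equality exactly when $X\in\mc N(Y)$.

Let $\mc V_1,\dots,\mc V_k$ be the eigenspaces of $S$, with eigenvalues $s_1>\dots>s_k$. We claim that, for nonzero $X$ and $Y$,
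\begin{equation}\label{dual1}
X\in\mc V_i,\ Y\in\mc N(X)\quad\Longrightarrow\quad Y\in\mc V_i,\ X\in\mc N(Y).
\end{equation}
Assume this for all indices $j<i$. For $Z\in\mc V_j$ we then have $K_ZX=0$, so $K_XZ=0$ and $Y\perp Z$. Thus $Y\in\mc V_i\oplus\dots\oplus\mc V_k$, while the inequality above gives $\beta(Y)\ge s_i\ve_Y$. Hence $Y\in\mc V_i$ and equality holds, which proves \eqref{dual1}.

In particular, $\dim\mc V_i\ge r+1$, so $n\ge2r+2$ when $k\ge2$. The case $k=1$ is the Osserman case. Both roots are then constant, and we choose $\mu$ to be the one of larger multiplicity, so that again $n\ge2r+2$.

Finally, let $r=1$. Unique factorization gives $K_X=G(X)\,P(X)\otimes P(X)$, where $G$ is a polynomial and $P$ is a homogeneous polynomial vector with coprime entries. Since $P(X)\perp X$, the vector $P$ is not constant. So $P$ is linear and skew-adjoint, and we may take $G=1$.

\begin{theorem}\label{algebra}
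A two-root algebraic curvature tensor has a unique expression \eqref{normal} with $n\ge2r+2$, and \eqref{dual0} and \eqref{dual1} hold. If $r=1$, then $K=K^P$ for an invertible skew-adjoint $P$, and $S=-P^2$.
\end{theorem}

\section{Constant root}

On a two-root manifold, $r$ and $\sigma$ are constant, while $\mu$, $\beta$ and $K$ are smooth. We show in this section that $\mu$ is constant unless $n=4$.

Let $K_{V;X}$ be the Jacobi operator of $\nabla_VK$ at $X$, and put $L_X=K_{X;X}$. Differentiating the second equation in \eqref{normal} gives
\begin{equation}\label{blocks}
K_{V;X}(\Ker K_X)\subseteq\mc N(X),\qquad
g(K_{V;X}Y,Z)=(\nabla_V\beta)(X)\,g(Y,Z)\quad\text{for }Y,Z\in\mc N(X).
\end{equation}
For $Y\in\mc M(X)$, the identity \eqref{bianchi} therefore becomes
\begin{equation}\label{gradmu}
\sigma(K_{X;Y}X+K_{Y;X}Y)=\ve_X\ve_Y\grad\mu-\ve_Y\,d\mu(X)X-\ve_X\,d\mu(Y)Y.
\end{equation}
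The left hand side lies in $\mc N(Y)+\mc N(X)$.

Suppose first that $n>2r+2$ and that $G=\grad\mu\ne0$ at some point. By counting dimensions we find nonzero $X\in\mc M(G)$ and $Y\in\mc M(G)\cap\mc M(X)$. By \eqref{dual0}, $G$ is orthogonal to $X$, $Y$, $\mc N(X)$ and $\mc N(Y)$. This contradicts \eqref{gradmu}.

Now let $n=2r+2\ge6$, and consider a point at which $R$ is not Osserman. There $\mc V=\mc V_1\oplus\mc V_2$ with $\dim\mc V_i=r+1$. Write $s_1=a^2$ and $s_2=b^2$ with $a>b>0$, and let subscripts denote components in this splitting.

By \eqref{dual1}, $K_{X_i}$ is $s_i\ve_{X_i}$ times the projection onto $\mc V_i\cap X_i^\perp$. We have $K_X=K_{X_1}+K_{X_2}+B$, where $B$ is bilinear in $X_1$ and $X_2$. For $Y\in\mc V_i$, the equality $g(K_XY,Y)=g(K_YX,X)$ gives $g(BY,Y)=0$, so $B$ interchanges $\mc V_1$ and $\mc V_2$. From $K_XX=0$ we get $BX_1=BX_2=0$. Hence
\begin{equation}\label{phi}
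g(K_XY,Y)=a^2\|X_1\wedge Y_1\|^2+b^2\|X_2\wedge Y_2\|^2+2ab\,\phi(X_1,Y_1,X_2,Y_2)
\end{equation}
for some $\phi\in\Lambda^2\mc V_1^*\otimes\Lambda^2\mc V_2^*$. The diagonal blocks of \eqref{normal} give $B^2=b^2\ve_{X_2}K_{X_1}+a^2\ve_{X_1}K_{X_2}$. This means that inserting an orthonormal pair from one summand into $\phi$ gives an orthogonal complex structure on the other.

Fix unit vectors $X_1$ and $X_2$, and put $X=X_1+X_2$ and $\mc W=\mc V_1\cap X_1^\perp$. The formula $\iota e=\phi(X_1,e,X_2,\cdot)^\sharp$ defines an isometry $\iota\colon\mc W\to\mc V_2\cap X_2^\perp$. By \eqref{phi}, the space $\mc N(X)$ consists of the vectors $N_e=ae+b\iota e$ with $e\in\mc W$. Moreover,
\[
(y_0,y)\mapsto\frac{y_0(X_1-X_2)}{\sqrt2}+\frac{by-a\iota y}{\sqrt{a^2+b^2}}
\]
identifies $\mb R\oplus\mc W$ isometrically with $\mc M(X)$.

On $\mc W$ consider the trilinear forms
\[
\chi_1(u,y,e)=\phi(u,y,X_2,\iota e),\qquad \chi_2(u,y,e)=\phi(X_1,e,\iota u,\iota y).
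\]
They are alternating. Indeed, for a unit $e$ the complex structure $\phi(\cdot,\cdot,X_2,\iota e)$ maps $X_1$ to $e$, and hence $e$ to $-X_1$. So $\chi_1(u,e,e)=0$, and the same argument applies to $\chi_2$. We also have $\|\chi_i(u,y,\cdot)\|\le\|u\wedge y\|$. Since $a\neq b$, the form $\chi=(b\chi_1+a\chi_2)/\sqrt{2(a^2+b^2)}$ satisfies
\begin{equation}\label{strict}
\|\chi(u,y,\cdot)\|<\|u\wedge y\|\quad\text{whenever }u\wedge y\ne0.
\end{equation}

Let $U=(u_0,u)$ and $Y=(y_0,y)$ belong to $\mc M(X)$, and put $\dot K_U=\frac{d}{ds}\big|_{0}K_{X+sU}$. Polarizing \eqref{phi}, we obtain
\begin{equation}\label{omega}
\Omega_e(U,Y):=\frac{g(\dot K_UY,N_e)}{ab\sqrt{2(a^2+b^2)}}=u_0\,g(y,e)-y_0\,g(u,e)+\chi(u,y,e).
\end{equation}
The vector $Y_s=Y-K_{X+sU}Y/\beta(X+sU)$ lies in $\Ker K_{X+sU}$, so $g(K_{X;X+sU}Y_s,Y_s)=0$ by \eqref{blocks}. Differentiation at $s=0$ gives
\[
\beta(X)\,g(K_{X;Y}X,U)=g(L_XY,\dot K_UY).
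\]
Here $L_XY\in\mc N(X)$ depends linearly on $Y$. Taking the inner product of \eqref{gradmu} with $U$, we thus find a linear map $\tau\colon\mc M(X)\to\mc W$ such that
\[
\Omega_{\tau Y}(U,Y)=\ve_Y\,d\mu(U)-g(Y,U)\,d\mu(Y).
\]

Write the restriction of $d\mu$ to $\mc M(X)$ as $(\zeta_0,\zeta)$, take $u_0=0$, and compare the powers of $y_0$ using \eqref{omega}. The quadratic terms give $\tau(1,0)=-\zeta$. The linear terms then give $\tau(0,y)=\zeta_0y-\chi(y,\zeta,\cdot)^\sharp$. The constant terms, with $u=\zeta$, now give
\[
\|\chi(y,\zeta,\cdot)\|^2=\|y\wedge\zeta\|^2\quad\text{for all }y\in\mc W.
\]
As $\dim\mc W=r\ge2$, the inequality \eqref{strict} forces $\zeta=0$. That is, $b\,d\mu(e)=a\,d\mu(\iota e)$ for $e\in\mc W$. Replacing $X_2$ by $-X_2$ changes the sign of $\iota$, so both sides vanish. Since $X_1$ and $X_2$ were arbitrary, $d\mu=0$ at our point.

On the interior of the set of Osserman points, $d\mu=0$ by (b). Continuity completes the proof of the following theorem.

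\begin{theorem}\label{mu}
On a connected two-root manifold of dimension $n\ne4$, the function $\mu$ is constant.
\end{theorem}

\section{Multiple root}

In this section we assume that $\mu$ is constant. Let $X,Y$ be an orthonormal basis of a plane $\Pi$, and consider two situations:
\begin{enumerate}
\item[(i)] $Y\in\mc M(X)$, in which case we put $H_Z=\beta(Z)\id-K_Z$;
\item[(ii)] $M$ is globally Osserman and $Y\in\mc N(X)$, in which case we put $H_Z=K_Z$.
\end{enumerate}
In both, $H_Z$ is positive semidefinite and quadratic in $Z$. The sectional curvature of $\Pi$ is extremal, so every orthonormal basis of $\Pi$ is in the same situation as $X,Y$.

For $Z,W\in\Pi$ define $T(Z,W)=(\nabla_ZK)(X,Y)W$. If $W,W'$ is an orthonormal basis of $\Pi$, then $T(Z,W)=\pm K_{Z;W}W'$. Since $\nabla\beta=0$ in (ii), the formulas \eqref{blocks} give in both situations
\[
H_WT(Z,W)=0,\qquad(\nabla_VK)(X,Y,Y,X)=0\quad\text{for all }V.
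\]
By \eqref{bianchi}, the second equation says that $T(X,Y)=T(Y,X)$. Write $H_{X+sY}=H_X+sH'+s^2H_Y$. The first equation, with $W=X+sY$ and $Z=X$ or $Z=Y$, contains the relations
\[
H_YT(X,X)+H'T(X,Y)=0,\qquad H_XT(Y,Y)+H'T(Y,X)=0.
\]
Hence $H_YT(X,X)=H_XT(Y,Y)$. The right hand side is orthogonal to $T(X,X)\in\Ker H_X$, so semidefiniteness gives $H_YT(X,X)=0$. As $T(X,X)=-L_XY$, we have proved
\begin{equation}\label{key}
\begin{aligned}
L_XY&\in\mc N(X)\cap\mc N(Y)&&\text{in situation (i)},\\
L_XY&\in\Ker K_X\cap\Ker K_Y&&\text{in situation (ii)}.
\end{aligned}
\end{equation}

Suppose that $M$ is globally Osserman. Take $Y\in\mc M(X)$, and assume that $Z=L_XY\neq0$. The first line of \eqref{key} gives $Z\in\mc N(X)\cap\mc N(Y)$, so $Y\in\mc N(Z)$ by \eqref{dual1}. The second line, applied to $X$ and $Z$, gives $L_XZ\in\Ker K_Z$. Then $\ve_Z=g(Y,L_XZ)=0$, a contradiction. So $L_X$ vanishes on $\Ker K_X$, and \eqref{blocks} shows that $L_X=0$. By (c) and (b) we obtain the following result, whose statement is due to the authors cited in the introduction.

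\begin{theorem}\label{oss}
A globally Osserman two-root manifold is locally isometric to a symmetric space of rank one.
\end{theorem}

Next consider a point at which $r=1$ or $R$ is not Osserman. We claim that $\mc N(X)\cap\mc N(Y)=0$ for a dense set of orthonormal pairs with $Y\in\mc M(X)$. For $r=1$ this is clear, because $P$ is invertible. Otherwise, note that these pairs form a connected analytic manifold. The function $\det(H_X+H_Y)$ from (i) is analytic on it, and by \eqref{dual1} it is nonzero when $X\in\mc V_1$ and $Y\in\mc V_2$. This proves the claim.

So $L_X$ vanishes on $\Ker K_X$ by \eqref{key}, and \eqref{blocks} gives $\beta(X)L_X=(\nabla_X\beta)(X)K_X$. The irreducible polynomial $\beta$ does not divide all entries of $K_X$, since $\mc N(X)$ is not constant. Hence there is a covector $\theta$ with
\begin{equation}\label{theta}
(\nabla_X\beta)(X)=4\theta(X)\beta(X),\qquad L_X=4\theta(X)K_X.
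\end{equation}
It follows that
\begin{equation}\label{nablaK}
\begin{aligned}
(\nabla_VK)(X,Y,Z,W)={}&2\theta(V)K(X,Y,Z,W)+\theta(X)K(V,Y,Z,W)+\theta(Y)K(X,V,Z,W)\\
&+\theta(Z)K(X,Y,V,W)+\theta(W)K(X,Y,Z,V).
\end{aligned}
\end{equation}
Indeed, the right hand side satisfies both Bianchi identities and yields the same $L_X$, so (c) applies.

Now let $r\ge2$, and suppose that the open set of non-Osserman points is not empty. At such a point take a unit $Y\in\mc V_i$ and a unit $X\in\mc N(Y)$. Then $Y\in\mc N(X)$, and there is a unit $W\in\mc N(X)$ orthogonal to $Y$. By \eqref{dual1} we have $K_WX=s_iX$, so \eqref{blocks} and \eqref{nablaK} give
\[
0=(\nabla_WK)(Y,X,X,W)=s_i\,\theta(Y).
\]
Thus $\theta=0$, and $\nabla K=0$ on the whole open set. The Ricci operator $rS$ of $K$ is then parallel, so the metric is locally a product along $\mc V_1$ and $\mc V_1^\perp$. Mixed planes have curvature $\mu$, so $\mu=0$. But then $K_{X_1+X_2}=K_{X_1}+K_{X_2}$ has rank $2r$ for nonzero $X_i\in\mc V_i$, which is impossible.

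Consequently, a two-root manifold with $r\ge2$ is pointwise Osserman. Here $n\ge6$, so (b) and Theorem \ref{oss} show that it is locally a quaternionic or Cayley projective or hyperbolic space.

\section{Simple root}\label{simple}

Let $r=1$ and let $\mu$ be constant. The form $\omega$ is determined up to sign, and can locally be chosen smooth. Since $K(X,Y,Y,X)=\omega(X,Y)^2$, the equation \eqref{nablaK} gives
\begin{equation}\label{nablaomega}
\nabla_V\omega=\theta(V)\omega+\theta\wedge i_V\omega.
\end{equation}
The covector field $\lambda$ of \cite{An} is $2\theta$. Contracting \eqref{nablaomega} with $\omega^{-1}$ shows that
\[
\theta=-d\ln f,\qquad f=(\det S)^{-1/(2n+4)},
\]
where $f$ is defined on all of $M$. Alternating \eqref{nablaomega} gives $d\omega=-\theta\wedge\omega$, so $\omega/f$ is closed.

We compute the action of $\mc R(U,V)$ on $\omega$ in two ways: by differentiating \eqref{nablaomega}, and from $R=\mu R^1+\sigma K^P$. Both results have the form
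\[
i_UG\wedge i_V\omega-i_VG\wedge i_U\omega,
\]
the first with $G=\nabla\theta-\theta\otimes\theta=-\nabla^2f/f$, and the second with $G=\mu g-\frac\sigma3g(S\cdot,\cdot)$. The difference $G_0$ of these symmetric tensors therefore satisfies $i_UG_0\wedge i_U\omega\wedge i_V\omega=0$ for all $V$. Since $\omega$ is nondegenerate, $i_UG_0$ is a multiple of $i_U\omega$. Thus $G_0(U,U)=0$, so $G_0=0$ and
\begin{equation}\label{hess}
\nabla^2f(X,X)=f\big(\tfrac\sigma3\beta(X)-\mu\ve_X\big).
\end{equation}

These equations have a geometric meaning. For any positive function $f$ and any $1$-form $\alpha$ on an open set $\mc U$ of a Riemannian manifold, consider the metric
\[
\tilde g=g+\sigma f^2(dz+\alpha)^2
\]
on $\mc U\times\mb R$. Put $\omega=\frac{\sqrt3}2f\,d\alpha$, $\theta=-d\ln f$ and $N=\partial_z/f$. For horizontal lifts, O'Neill's formulas \cite{ON} read
\begin{equation}\label{oneill}
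\begin{aligned}
\tilde R(X,Y,Y,X)&=R(X,Y,Y,X)-\sigma\,\omega(X,Y)^2,\\
\tilde R(X,Y,V,N)&=\pm\tfrac1{\sqrt3}\big(\nabla_V\omega-\theta(V)\omega-\theta\wedge i_V\omega\big)(X,Y),\\
\tilde R(X,N,N,X)&=\tfrac13\|i_X\omega\|^2-\sigma f^{-1}\nabla^2f(X,X).
\end{aligned}
\end{equation}
In our situation $\omega/f$ is closed, so a suitable $\alpha$ exists locally. By \eqref{normal}, \eqref{nablaomega} and \eqref{hess}, the metric $\tilde g$ then has constant curvature $\mu$.

Conversely, take an $(n+1)$-dimensional manifold of constant curvature $\mu$ with a nowhere vanishing Killing field $\xi$. We allow the manifold to be Riemannian ($\sigma=1$), or Lorentzian with $\xi$ timelike ($\sigma=-1$). If $\xi^\flat\wedge(d\xi^\flat)^{n/2}$ vanishes nowhere, we call a local orbit space of $\xi$, with the submersion metric, a \emph{contact quotient}. The metric upstairs has the form $\tilde g$ with $\xi=\partial_z$, and the contact condition says that $\omega$ is nondegenerate. The first line of \eqref{oneill} gives $R=\mu R^1+\sigma K^P$ with $P$ invertible, so every contact quotient is two-root. Together with the two previous sections, this proves our main result.

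\begin{theorem}\label{main}
A connected Riemannian manifold of dimension $n\ge3$, $n\ne4$, is two-root if and only if one of the following holds.
\begin{enumerate}
\item It is locally isometric, up to scale, to $\mb H\mf P^k$ or $\mb H\mf H^k$ with $k\ge2$, to $\mb O\mf P^2$, or to $\mb O\mf H^2$.
\item The dimension is even, and every point has a neighbourhood isometric to a contact quotient.
\end{enumerate}
For $n=4$, the second case describes exactly the two-root manifolds with constant $\mu$.
\end{theorem}

If $f$ is constant, then $\nabla P=0$ and $P^2=-3\sigma\mu\id$ by \eqref{nablaomega} and \eqref{hess}, so $M$ is a complex space form. Conversely, a pointwise Osserman contact quotient is Einstein, so $S$ and $f$ are constant. Thus a connected contact quotient is Osserman exactly when $\xi$ has constant length.

For example, let $W$ be an invertible skew-symmetric matrix of order $n$. The field $\xi=\partial_z+Wx$ on the Euclidean space $\mb R\times\mb R^n$ generates a free and proper action by screw motions. Its dual form is contact, and its length is not constant. The orbit space is identified with the slice $z=0$, and it is complete as the base of a Riemannian submersion from a complete manifold.

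\begin{theorem}\label{complete}
For every even $n\ge4$ and every invertible skew-symmetric $W$, the metric
\[
g=\|dx\|^2-\frac{\langle Wx,dx\rangle^2}{1+\|Wx\|^2}
\]
on $\mb R^n$ is complete and two-root, but not pointwise Osserman.
\end{theorem}

We now show that $f$ is constant when $M$ is compact. Along a unit speed geodesic $\gamma$, the equation \eqref{theta} shows that $f^4\beta(\dot\gamma)$ is constant, say $3c^2$. Then \eqref{hess} gives
\[
f''=-\mu f+\sigma c^2f^{-3},\qquad\text{and hence}\qquad(f^2)'''+4\mu(f^2)'=0.
\]
For $\mu\le0$ all bounded solutions are constant, so we may assume that $\mu=1$.

Let $o$ be a minimum point of $f$, and multiply $f$ by a constant so that $f(o)=1$. By \eqref{hess}, $\sigma=1$ and $S\ge3\id$ at $o$. Take a unit $X\in T_oM$ with $SX=3w^2X$, where $w\ge1$. Let $\gamma_s$ be the geodesic with initial velocity $X\cos s+PX\sin s/(\sqrt3w)$. Along each $\gamma_s$ we have
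\[
f^2=\cos^2t+w^2\sin^2t,\qquad\beta(\dot\gamma_s)=3w^2/f^4.
\]
By \eqref{nablaomega}, the field $E=P\dot\gamma_s/\|P\dot\gamma_s\|$ is parallel. So the Jacobi field $\partial_s\gamma_s$ equals $yE$, where $y''+(1+3w^2/f^4)y=0$, $y(0)=0$ and $y'(0)=1$. The solution is $y=\sin t\cos t/f$, for which $y(\pi/2)=0$ and $y'(\pi/2)=-1/w$.

Hence all $\gamma_s$ pass through one point at time $\pi/2$, and their velocities $Z_s$ there satisfy
\[
\frac{dZ_s}{ds}=\pm\frac{PZ_s}{\sqrt3},\qquad\Big\|\frac{dZ_s}{ds}\Big\|=\frac1w.
\]
The curve $Z_s$ is $2\pi$-periodic and lies on the unit sphere. It has mean zero, since $P$ is invertible. Wirtinger's inequality gives $1/w\ge1$, so $w=1$. Thus $S=3\id$ at $o$, and $f=1$ along every geodesic from $o$.

\begin{theorem}\label{compact}
A compact connected two-root manifold of dimension $n\ne4$ is locally isometric to a symmetric space of rank one.
\end{theorem}

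\section{Dimension four}\label{dimfour}

Let $n=4$, so that $r=1$. In a suitable orthonormal frame $\omega=ae^{12}+be^{34}$, where $e^{ij}=e^i\wedge e^j$ and $ab\neq0$. Put $m=\sigma ab$ and $t=a/b$. The curvature operator on $2$-forms is
\begin{equation}\label{op}
\hat R=\mu\id+\sigma\,\omega\otimes\omega-\tfrac m3*.
\end{equation}
It equals $\mu\id-\frac m3*$ on $\Span\{e^{12},e^{34}\}^\perp$, while
\begin{equation}\label{op2}
\hat Re^{12}=(\mu+mt)e^{12}+\tfrac23me^{34},\qquad\hat Re^{34}=(\mu+m/t)e^{34}+\tfrac23me^{12}.
\end{equation}
Conversely, every operator of this form with $mt\ne0$ is two-root.

The condition $t^2\equiv1$ says that, for a suitable orientation, $g$ is self-dual and Einstein and $W^+$ has exactly two eigenvalues. These metrics are Hermitian and are classified locally in \cite{AG}. Constant $\mu$ is covered by Theorem \ref{main}. So we assume that $t^2\ne1$ and $d\mu\ne0$. Passing to a dense open set, we also assume that each of the finitely many quantities considered below vanishes either everywhere or nowhere.

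Put $\mc V_1=\Span\{e_1,e_2\}$, $\mc V_2=\Span\{e_3,e_4\}$, $\omega_\pm=e^{12}\pm e^{34}$ and $k_\pm=\mu\mp m/3$. Let $J_\pm$ be the almost complex structures associated with $\omega_\pm$, and define $1$-forms $u$ and $v$ by
\[
d\omega_+=-2u\wedge\omega_+,\qquad d\omega_-=-2v\wedge\omega_-.
\]
From now on the subscripts $1,2,\bar1,\bar2$ on $u$, $v$ and on differentiated functions refer to $Z_1=(e_1-ie_2)/\sqrt2$, $Z_2=(e_3-ie_4)/\sqrt2$ and their conjugates. Thus $u_j=u(Z_j)$ and $F_j=Z_jF$. Every formula has companions under two symmetries:
\begin{enumerate}
\item[(S1)] $1\leftrightarrow2$ and $t\mapsto1/t$, which comes from interchanging the two planes;
\item[(S2)] $2\leftrightarrow\bar2$, $u\leftrightarrow v$ and $(m,t)\mapsto(-m,-t)$, which comes from reversing $e_4$.
\end{enumerate}

Let $\varphi=(e^1+ie^2)\wedge(e^3+ie^4)$, and write $\nabla\omega_+=\operatorname{Re}(\gamma\otimes\bar\varphi)$ for a complex $1$-form $\gamma$. Viewed as a $\Lambda^2$-valued $2$-form, $\hat R$ is $d^\nabla$-closed by the second Bianchi identity. Its $\Lambda^+$-part is
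\[
\tfrac12k_+\big(\omega_+\otimes\omega_++\operatorname{Re}\varphi\otimes\bar\varphi\big)+\tfrac\sigma2(a+b)\,\omega\otimes\omega_+,
\]
and the tensor in parentheses is itself $d^\nabla$-closed. Hence
\[
dk_+\wedge\varphi+\sigma(a+b)\,\omega\wedge\gamma=0,\qquad dk_+\wedge\omega_++\sigma\,d\big((a+b)\omega\big)=0.
\]
The first equation shows that $\gamma$ has type $(1,0)$, so $J_+$ is integrable. Solving it for $\gamma$ and using $d\omega_+=\operatorname{Re}(\gamma\wedge\bar\varphi)$ gives $(k_+)_1=-m(1+t)u_1$. By (S2), $J_-$ is integrable and $(k_-)_1=m(1-t)v_1$. The difference of these relations, and then the second equation, give
\begin{equation}\label{first}
m_1=\tfrac32m\big((1+t)u_1+(1-t)v_1\big),\qquad t_1=\tfrac12t(1-t^2)(u_1+v_1).
\end{equation}

Since $J_+$ is integrable, it is parallel for the Weyl connection $\nabla_XY+u(X)Y+u(Y)X-g(X,Y)u^\sharp$; see \cite[Lemma 1]{AG}. The same holds for $J_-$ and $v$. Therefore, modulo $Z_1$,
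\begin{equation}\label{conn}
\nabla_{Z_1}Z_1\equiv0,\quad\nabla_{\bar Z_1}Z_1\equiv u_2\bar Z_2+v_{\bar2}Z_2,\quad\nabla_{Z_2}Z_1\equiv-v_1Z_2,\quad\nabla_{\bar Z_2}Z_1\equiv-u_1\bar Z_2.
\end{equation}
Let $D$ be the connection obtained by projecting $\nabla$ to the four complex lines of the frame, and write $D_ju_k=(D_{Z_j}u)(Z_k)$. The symmetry of the Hessian of a function $F$ gives
\begin{equation}\label{comm}
D_2F_1-D_1F_2=v_2F_1-v_1F_2.
\end{equation}
By \eqref{op}, $R(\cdot,\cdot,Z_1,Z_2)=k_+R^1(\cdot,\cdot,Z_1,Z_2)$. The curvature of the Weyl connection of $J_+$ preserves $\Span\{Z_1,Z_2\}$, and evaluating it on the pairs $(Z_j,\bar Z_k)$ yields $(\nabla_{Z_j}u)(Z_k)=u_ju_k$. With \eqref{conn} and the symmetries, this becomes
\begin{equation}\label{second}
D_ju_j=u_j^2,\quad D_jv_j=v_j^2,\quad D_2u_1=(u_1-v_1)u_2,\quad D_1u_2=(u_2-v_2)u_1.
\end{equation}

Our next aim is to show that $E=u_1v_2+u_2v_1$ vanishes. Apply \eqref{comm} to $\ln|m|$ and to $\ln|1-t^2|$. Using \eqref{first} and \eqref{second}, we get
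\[
tD_2v_1+D_1v_2=(1+t)(2v_1v_2-E),\qquad t^2D_2v_1-D_1v_2=2(t^2-1)(v_1v_2+E).
\]
Hence
\begin{equation}\label{third}
D_2v_1=2v_1v_2+(2-3/t)E,\qquad D_1v_2=2v_1v_2+(2-3t)E,
\end{equation}
and so $D_1E=(3(1-t)u_1+v_1)E$. Since $R(Z_1,Z_2,Z_1,\bar Z_1)=0$, the formulas \eqref{conn} give the commutation rule
\[
D_1D_2v_1-D_2D_1v_1=v_1D_2v_1-v_2D_1v_1+v_1^2v_2.
\]
By \eqref{second}, it reduces to $D_1D_2v_1=3v_1D_2v_1$. Substituting \eqref{third}, we obtain
\[
\frac{15(1-t)}{2t}\,E\,\big((1+t)v_1-(1-t)u_1\big)=0.
\]
If $E\ne0$, then $(1+t)v_1=(1-t)u_1$, and (S1) gives $(1+t)v_2=-(1-t)u_2$. These two relations imply $E=0$. So $E=0$ in any case, and $u_1v_{\bar2}+u_{\bar2}v_1=0$ by (S2).

It follows that the restrictions of $u$ and $v$ to each plane $\mc V_j$ are linearly dependent over $\mb R$. This is immediate from the last two equations if $(u_1,v_1)$ and $(u_2,v_2)$ are both nonzero. If, say, $u_2=v_2=0$, then $t$ is constant along $\mc V_2$, so $dt([Z_2,\bar Z_2])=0$. By \eqref{conn},
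\begin{equation}\label{bracket}
[Z_2,\bar Z_2]\equiv(u_{\bar1}-v_{\bar1})Z_1-(u_1-v_1)\bar Z_1\pmod{\mc V_2},
\end{equation}
and \eqref{first} shows that $u_1v_{\bar1}$ is real, as required.

The forms $u$ and $v$ are closed. Indeed, \eqref{second} and \eqref{third} show that $du$ and $dv$ vanish on $(Z_1,Z_2)$. Next, $dk_+=-m(1+t)u+u'$, where $u'$ vanishes on $\mc V_1$ and is a multiple of $u$ on $\mc V_2$. By the linear dependence just proved, both $(d(m+mt)\wedge u)(Z_1,\bar Z_1)$ and $u'([Z_1,\bar Z_1])$ vanish. So $d(dk_+)=0$ gives $du(Z_1,\bar Z_1)=0$. The symmetries take care of the remaining components.

Write $u=-d\ln|\ell_+|$ and $v=-d\ln|\ell_-|$, so that $D_j(\ell_\pm)_j=0$ by \eqref{second}. Since $d\mu\neq0$, the symmetries allow us to assume $v_1\ne0$. As $E=0$, there is a real function $\epsilon$ with
\[
(\ell_+)_1=\epsilon(\ell_-)_1,\qquad(\ell_+)_2=-\epsilon(\ell_-)_2.
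\]
Applying $D_1$ and $D_2$ gives $\epsilon_1=0$ and $\epsilon_2v_2=0$. If $v_2=0$, then $d\ell_+=\epsilon\,d\ell_-$, so $d\epsilon\wedge d\ell_-=0$ and again $\epsilon_2=0$. Thus $\epsilon$ is constant. After rescaling $\ell_+$, either $\epsilon=1$, or $\epsilon=0$ and $\ell_+=1$.

By \eqref{first}, the function $F=\ell_+\ell_-/(1-t^2)$ is constant along $\mc V_2$, and $t^2F$ is constant along $\mc V_1$. If $\epsilon=0$, put $x=F$ and $y=t^2F$. If $\epsilon=1$, define $x$ and $y$ by $\ell_\pm=x\pm y$; then $F-x^2=t^2F-y^2$ is constant along both planes. In either case
\[
x_1\ne0,\qquad x_2=y_1=0,\qquad D_1x_1=D_2y_2=0,
\]
and there is a polynomial $\Phi$ of degree one or two with $\Phi(x)=|F|$ and $\Phi(y)=t^2|F|$. We choose smooth roots $p$ and $q$ such that
\begin{equation}\label{data}
p^2=\Phi(x),\qquad q^2=\Phi(y),\qquad t=q/p,\qquad\Delta=p^2-q^2.
\end{equation}
Then $u+v=-d\ln|\Delta|$ and $u-v=(\Phi'(y)\,dx-\Phi'(x)\,dy)/\Delta$. Put
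\[
w=\big(p\Phi'(y)-q\Phi'(x)\big)/\Delta.
\]
The formulas for $dk_\pm$ give $d\mu=-\frac12mw\,(dx/p+dy/q)$, so $w\ne0$. Using $\Phi'(x)^2-\Phi'(y)^2=2\Phi''\Delta$, one checks from \eqref{first} that $d\ln|m|=3\,d\ln|w|$. Hence
\begin{equation}\label{m}
m=\tfrac38Cw^3\quad\text{for a constant }C\ne0.
\end{equation}

We can now find the metric. The symmetry of the Hessian of $x$ shows that $D_2x_1=v_2x_1$, that $D_{\bar2}x_1=u_{\bar2}x_1$, and that $D_{\bar1}x_1$ is real. Consequently $A=\Delta\|dx\|^2$ is a function of $x$. Together with \eqref{bracket}, the same relations give
\[
d(-dx\circ J_+)=\partial_x(A/\Delta)\,e^{12}+A\Phi'(y)\Delta^{-2}e^{34}.
\]
So the form $\alpha=-(dx\circ J_+)\Delta/A$ satisfies $e^{12}=dx\wedge\alpha$ and $d\alpha=\Phi'(y)(e^{34}-dy\wedge\alpha)/\Delta$.

Suppose that $dy\neq0$. In the same way we obtain a function $B(y)=\Delta\|dy\|^2$ and a form $\alpha'$ with $e^{34}=dy\wedge\alpha'$. With $\vartheta=(\alpha'-\alpha)/\Delta$, we have $d\alpha=d\Phi(y)\wedge\vartheta$ and $d\alpha'=d\Phi(x)\wedge\vartheta$. Thus $\vartheta$ is closed, and there are coordinates in which
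\begin{equation}\label{carter}
g=\frac\Delta A\,dx^2+\frac A\Delta\big(d\psi_0+\Phi(y)\,d\psi_1\big)^2+\frac\Delta B\,dy^2+\frac B\Delta\big(d\psi_0+\Phi(x)\,d\psi_1\big)^2.
\end{equation}
If $y$ is constant, then \eqref{conn} shows that $\mc V_1$ is integrable and that the restriction of $g/|\Delta|$ to $\mc V_2$ descends to the local leaf space $\Sigma$. Orienting $\Sigma$ by $e^{34}=\Delta\vol_\Sigma$, we get
\begin{equation}\label{calabi}
g=\frac\Delta A\,dx^2+\frac A\Delta\,\alpha^2+|\Delta|\,g_\Sigma,\qquad d\alpha=\Phi'(y)\vol_\Sigma.
\end{equation}

For arbitrary $A$ and $B$, put $Q=(A+B)/\Delta$. The curvature operator of \eqref{carter} has the shape described in \eqref{op} and \eqref{op2}, with
\begin{equation}\label{curv}
\mu=\frac{\Phi'(y)Q_y-\Phi'(x)Q_x}{4\Delta},\qquad m=\frac{3\big(\Phi'(x)Q_y-\Phi'(y)Q_x\big)}{4\Delta},
\end{equation}
except that the diagonal entries in \eqref{op2} are $-\frac12Q_{xx}$ and $-\frac12Q_{yy}$. For $\Phi(x)=x^2$ this is \cite[(2.6)]{HHOY}. Other quadratic $\Phi$ reduce to that case by affine changes of variables, and linear $\Phi$ follow by continuity. O'Neill's formulas give the same result for \eqref{calabi}, provided that we set $B(y)=B'(y)=0$ and $B''(y)=-2\sgn(\Delta)\kappa_\Sigma$, where $\kappa_\Sigma$ is the Gauss curvature of $\Sigma$.

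These expressions are linear in $(A,B)$, and we evaluate them on
\begin{equation}\label{AB}
A=\Psi(p^2)+C\Phi'(x)p^3,\qquad B=-\Psi(q^2)-C\Phi'(y)q^3,
\end{equation}
where $\Psi$ is a polynomial of degree at most two. The contribution of $\Psi$ to $Q$ is an affine function of $\Phi(x)+\Phi(y)$, so it only adds a constant multiple of $\id$ to $\hat R$. Thus let $\Psi=0$ and $C=1$. Let $\delta=\Phi'^2-2\Phi''\Phi$ be the discriminant of $\Phi$, and put $h=\Phi'(x)/p+\Phi'(y)/q$. For $\delta\ne0$ we have $w=\delta/(pqh)$ and $h_x=-\delta/(2p^3)$, while
\[
Q=p\Phi'(x)+q\Phi'(y)-\frac\delta h,\qquad Q_x=2\Phi''p+\frac\delta{2p}-\frac{\delta^2}{2p^3h^2}.
\]
Substitution in \eqref{curv} gives
\[
m=\tfrac38w^3,\qquad-\tfrac12Q_{xx}=\mu+mq/p,\qquad-\tfrac12Q_{yy}=\mu+mp/q,
\]
and these identities extend to $\delta=0$ by continuity. So \eqref{AB} defines two-root metrics whenever $Cw\ne0$.

It remains to see that \eqref{m} forces \eqref{AB}. For the metric \eqref{carter}, subtract the solution with $\Psi=0$, and use $P_1=\Phi(x)$ and $P_2=\Phi(y)$ as variables. The remainder has $m=0$, which means
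\[
(P_1-P_2)\Big(\frac{dA}{dP_1}-\frac{dB}{dP_2}\Big)=2(A+B).
\]
Differentiating twice in $P_1$ shows that $A=\Psi(P_1)$ with $\deg\Psi\le2$, and then $B=-\Psi(P_2)$.

For the metric \eqref{calabi}, the formula \eqref{curv} reads $m=-\frac34\Phi'(y)(A/\Delta^2)_x$. So $\Phi'(y)\ne0$, and we can choose $\Psi$ so that the function $B$ in \eqref{AB} has a double zero at $y$. Since $m$ determines $A$ up to a multiple of $\Delta^2$, which can be absorbed in $\Psi$, the function $A$ has the form \eqref{AB}. The second equation in \eqref{op2} then determines $\kappa_\Sigma$.

\begin{theorem}\label{four}
Every point in a dense open subset of a four-dimensional two-root manifold has a neighbourhood on which the metric is of one of the following types.
\begin{enumerate}
\item A self-dual Einstein metric for which $W^+$ has exactly two eigenvalues.
\item A contact quotient.
\item A metric \eqref{carter}, with $A$ and $B$ given by \eqref{AB}.
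\item A metric \eqref{calabi}, with $A$ and $B$ given by \eqref{AB}, where $y$ is a constant with $B(y)=B'(y)=0$, and $\kappa_\Sigma=-\frac12\sgn(\Delta)B''(y)$.
\end{enumerate}
In the last two cases $\deg\Phi\in\{1,2\}$, $\deg\Psi\le2$, the notation is that of \eqref{data}, and $Cpq\Delta w\ne0$. Conversely, every Riemannian metric of these four types is two-root.
\end{theorem}

We finish with compact examples of the fourth type. Take $\Phi(x)=1-x^2$ and $p,q>0$, and put $T=x/p$, so that $p^2=1/(1+T^2)$. The functions $A$ in \eqref{AB} are exactly $p^4\mc P(T)$, where $\mc P$ has degree at most four, no cubic term, and linear coefficient $-2C$. For $c>1$ choose
\[
T_0=\sqrt{\frac{c+7}{15c+9}},\qquad T_1=cT_0,\qquad\mc P(T)=(T-T_0)^2(T-T_1)(T+2T_0+T_1).
\]
Then $C=-T_0(T_0+T_1)^2\neq0$. Let $y$ and $x_*$ be the values of $x$ corresponding to $T_0$ and $T_1$. The function $B$ has a double zero at $y$, and
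\[
Q(x)=\frac A\Delta=\frac{(1+T_0^2)(T-T_0)(T_1-T)(T+2T_0+T_1)}{(1+T^2)(T+T_0)}
\]
is positive for $y<x<x_*$. Since $dT/dx=(1+T^2)^{3/2}$, we have
\[
Q'(y)=(1+T_0^2)^{3/2}(T_1-T_0)\frac{c+3}2,\qquad Q'(x_*)=-2(1+T_0^2)(1+T_1^2)^{1/2}(T_1-T_0).
\]
Our choice of $T_0$ is equivalent to $(c+3)^2(1+T_0^2)=16(1+T_1^2)$. Hence $Q'(x_*)=-L$, where $L=Q'(y)>0$.

The required curvature of $\Sigma$ is $2yL$. Let $\eta$ be the connection form of the Hopf fibration $\mf S^3\to\mf S^2$, and let $g_0$ be the metric of curvature $4$ on its base, so that $\eta^2+g_0$ is the unit round metric. Then \eqref{calabi} becomes
\[
g=\frac{dx^2}Q+\frac{4Q}{L^2}\,\eta^2+\frac{2(x^2-y^2)}{yL}\,g_0\qquad\text{on }(y,x_*)\times\mf S^3.
\]
Near either end, $x$ is a smooth function of $\rho^2$, where $\rho$ is the distance to that end. At $x=y$ the coefficients of $\eta^2$ and $g_0$ are both $\rho^2(1+O(\rho^2))$. At $x=x_*$ the coefficient of $\eta^2$ is $\rho^2(1+O(\rho^2))$, and that of $g_0$ is positive. So $g$ extends smoothly over a point and a two-sphere, giving a metric on $\mb C\mf P^2$.

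The functions $m=-3C/(pq(T+T_0))^3$ and $t=q/p$ stay between positive constants. By continuity, the curvature has the form \eqref{op} with nondegenerate $\omega$ at the added points as well. The ratio $t^2$ of the eigenvalues of $S$ is not constant, and its maximum is $(c+3)^2/16$, which distinguishes the values of $c$.

\begin{theorem}\label{cp2}
The manifold $\mb C\mf P^2$ carries a one-parameter family of pairwise non-homothetic $U(2)$-invariant two-root metrics which are neither pointwise Osserman nor locally symmetric.
\end{theorem}

\end{document}
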